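# Coherence for ends and coends is undecidable in second-order multiplicative linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interpreting the quantifiers of second-order multiplicative linear logic (MLL2) as ends and coends induces an equivalence on proofs. Pistone studied it on a "Yoneda fragment" and left open whether it is decidable on full MLL2. We prove that it is Σ⁰₁-complete, already on the proofs of one fixed unit-free formula with only existential quantifiers. This holds for both ordinary and enriched ends. Moreover, one non-derivable equation holds in every decidable dinatural congruence, so no family of decidable models is complete. On the positive side, we construct a finite, computable, dinatural semantics of full MLL2 by witness-free nets.

## 1. Introduction

A *dinatural model* of MLL2 interprets formulas as functors of mixed variance over a ∗-autonomous category. It interprets proofs in a composable class of dinatural transformations, and quantifiers as ends and coends relative to that class [1, 2]. Pistone [1] writes $\pi\simeq_\varepsilon\pi'$ when two proofs are equal in all dinatural models. The *coherence problem* is to describe this relation.

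### Previous work

- Without quantifiers, coherence is solved by proof nets and rewiring [3, 4, 5]. With units it is PSPACE-complete [6].
- Pistone [1] extends rewiring to quantifiers of the form $\forall X.(C\multimap X)\multimap D[X]$ and obtains decidability for that fragment. He leaves full MLL2 open [1, §7].
- The analogous theory of System F is undecidable [7]. That proof uses inductive types, which MLL2 cannot represent. Indeed, MLL2 has a finite observational quotient [9], and its coherence semantics is finite and effective [8], although not dinatural.
- Provability in MLL2 is undecidable [10, 11]. This does not settle the equality of two given proofs; for example, βη-equality of second-order proof nets is decidable.

### Results

We use a chain of congruences
$$=_0\ \subseteq\ =_D\ \subseteq\ =_{D^+}\ \subseteq\ \approx .$$
The first imposes dinaturality only on the formula $\forall X.X$. The second imposes it on all formulas and is Pistone's $\simeq_\varepsilon$. The third adds enriched dinaturality. The fourth comes from the model of §4.

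**Theorem 1.** There are a unit-free formula $T$ with only existential quantifiers, a Σ⁰₁-complete set $Z$ of nonempty words, and a computable map $w\mapsto(\pi_w^0,\pi_w^1)$ to pairs of proofs of $T$, such that every relation $\sim$ between $=_0$ and $\approx$ satisfies
$$\pi_w^0\sim\pi_w^1\iff w\in Z .$$
In particular, $\simeq_\varepsilon$ and $=_{D^+}$ are Σ⁰₁-complete on the proofs of $T$.

**Theorem 2.** There are two proofs $\kappa^0\not\approx\kappa^1$ of the same sequent that are identified by every decidable congruence containing $=_0$.

Thus no computable translation into nets with decidable equivalence characterizes ends and coends. Nor does any family of dinatural models with decidable theories, even an infinite family. Nevertheless, sound computable invariants exist.

**Theorem 3.** From every MLL2 proof $\pi$ one can compute, compositionally, a set $N(\pi)$ of pairings of the literal occurrences in its conclusion, with the following properties.

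1. If $\pi=_{D^+}\pi'$, then $N(\pi)=N(\pi')$.
2. If the conclusion is quantifier-free, then $N(\pi)$ consists of the axiom linking of the normal form of $\pi$.

This semantics is simultaneously finite, effective and dinatural.

### Method and credit

The reduction builds two programs that differ only in one branch. That branch is refutable when two words are equal in a fixed monoid, and dinaturality then identifies the programs. The main work is the converse. It requires a dinatural model of classical linear logic in which the branch can otherwise be executed.

Several ingredients are borrowed. Self-duplicating hypotheses come from [10, 11]. It is known that a primitive ⊤ can make proof equivalence depend on provability; I know this from the work of Di Guardia and Laurent on rule commutation (cf. [12]). Our model combines Chu-style realizers, orthogonality [13] and a phase-like grading [15]. Dinaturality is derived by adapting the graph argument of [14]. Theorem 3 modifies Girard's coherence model and uses coherence as a correctness criterion, in the spirit of Retoré [16].

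## 2. The equational theories

Formulas are built from $X,X^\perp,1,\bot,\otimes,⅋,\forall,\exists$, and $A\multimap B$ abbreviates $A^\perp ⅋ B$. We use the one-sided sequent calculus. A linear λ-term $\Gamma\vdash t:A$ denotes a proof of $\vdash\Gamma^\perp,A$. Type application is written $t\{B\}$.

A *congruence* is an equivalence on proofs of the same sequent that is preserved by the rules and by substitution of formulas. The congruence βη is generated by cut-elimination steps, rule permutations and expansions of axioms.

Suppose that $A$ has $m$ free occurrences of $X^\perp$ and $n$ of $X$. Let $A(Y,Y')$ be the result of replacing the former by $Y^\perp$ and the latter by $Y'$. The functorial action of $A$ is the proof
$$\mathrm{map}_A:\quad (Y\multimap X)^m,\ (X\multimap Y')^n,\ A\ \vdash\ A(Y,Y').$$
It is the expanded axiom $A\vdash A$, with each atomic axiom on $X$ replaced by an application of one hypothesis.

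For a proof $f$ of $\vdash B\multimap C$ and a hypothesis $t:\forall X.A$, *dinaturality* is the equation
$$\mathrm{map}_A(\mathrm{id}_B^{\,m};\,f^{\,n};\,t\{B\})=\mathrm{map}_A(f^{\,m};\,\mathrm{id}_C^{\,n};\,t\{C\})\ :\ A(B,C).\tag{D}$$
By duality it also covers $\exists$.

When $m=n=1$, the equation makes sense with $f$ a linear hypothesis. We call this enriched form (D⁺). It directly gives the Yoneda isomorphisms used in [1]. Our results cover both readings of dinaturality.

Let $=_D$ be the congruence generated by βη and (D), and let $=_{D^+}$ also include (D⁺). Let $=_0$ be generated by βη and the instances of (D) with $A=X$. All three are recursively enumerable.

The congruence $=_D$ is that of the free dinatural model of [1, §2], so it coincides with $\simeq_\varepsilon$. To recall why, (D) says that instantiation is a wedge, so it holds in every dinatural model. Conversely, proofs modulo $=_D$ form a ∗-autonomous category on which formulas define functors. The families $(\pi[\vec B/\vec X])_{\vec B}$ compose, and they are dinatural by (D). The ∀-rule and η make $\forall X.A$ an end relative to these families. Taking $\vec B=\vec X$ recovers the class of $\pi$.

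### Refutable branches

Put $0=\forall X.X$ and $\top=\exists X.X=0^\perp$. Let $\mathrm{drop}:A\vdash\top$ be ∃-introduction with witness $A$. Fix an atom $o$ and put $J=\top\multimap o$. For $i\in\{0,1\}$, define
$$a:A,\ j_0:J,\ j_1:J\ \vdash\ \delta_A^i(a,j_0,j_1):=j_i\big(\mathrm{drop}(a\otimes j_{1-i})\big)\ :\ o .$$

**Lemma 4.**

(a) Composing $\delta_A^i$ with any proof of $A'\vdash A$ gives $\delta_{A'}^i$, modulo $=_0$.

(b) If $A\vdash0$ is provable, then $\delta_A^0=_0\delta_A^1$.

*Proof.* Let $\iota_B:0\vdash B$ be instantiation. For $A=X$, equation (D) says that $f\circ\iota_B=\iota_C$ for every $f:B\vdash C$. Hence $\iota_Y\circ\iota_0=\iota_Y$ for a fresh variable $Y$. Generalizing $Y$ and using η gives $\iota_0=\mathrm{id}_0$. So every $f:0\vdash C$ equals $f\circ\iota_0=\iota_C$.

Since the ⅋-rule is invertible, any two proofs of a sequent $\vdash\Gamma,\top$ are therefore $=_0$-equal. Applied to the argument of $j_i$, this proves (a). It also gives $\delta_0^0=_0\delta_0^1$, because a hypothesis $0$ is a conclusion $\top$. Now (b) follows from (a). ∎

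## 3. The reduction

We use the following standard form of Post's theorem [17].

> There are a finite alphabet $\Sigma$, a finite symmetric set $\mathcal R$ of pairs of nonempty words generating a congruence $\equiv$ on $\Sigma^*$, and nonempty words $w_0\not\equiv w_1$, such that the class $[w_0]$ is Σ⁰₁-complete and is recursively inseparable from $[w_1]$.

To obtain it, apply Post's construction to a deterministic machine that, on input $e$, reaches its $i$-th halting state exactly when $\varphi_e(e)=i$. A configuration is congruent to the terminal word $w_i$ exactly when it leads to that state.

We put $Z=[w_0]$ and $I=\Sigma^*/{\equiv}$. Besides $o$, we use distinct atoms $p,s,\nu,d_1,d_2,d_3$ and $d_\ell$ for $\ell\in\Sigma$.

### Duplication

Put
$$\mathrm{Dup}=\forall X.\ X\multimap X\multimap X\multimap (X^{\otimes4}\otimes s),\qquad \Box A=(\mathrm{Dup}\otimes A)^{\otimes4}.$$
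Unpack the first factor of $\Box A$ and apply its Dup to the other three factors. This proves $\Box A\vdash\Box A\otimes A\otimes s$. Iterating, and dropping the copies of $s$, gives
$$\Box A\vdash \Box A\otimes A^{\otimes n}\otimes\top .\tag{1}$$

### Words

Define
$$L(X)=((X\multimap d_1)\multimap d_2)\multimap d_3,\qquad X\cdot\ell=L(X)\multimap d_\ell .$$
Extend this to words by $X\cdot\epsilon=X$ and $X\cdot w\ell=(X\cdot w)\cdot\ell$. Put $\underline w=p\cdot w$, and
$$\Theta=\bigotimes_{(u,v)\in\mathcal R}\forall X.\,(X\cdot u\multimap X\cdot v),$$
$$\neg A=A\multimap A\multimap A\multimap0,\qquad Q(X)=\Box\Theta\otimes\neg(X\multimap\underline{w_0}).$$

**Lemma 5.** If $w\equiv w'$, then $\Box\Theta\vdash\Box\Theta\otimes(\underline w\multimap\underline{w'})^{\otimes3}\otimes\top$ is provable. In particular, if $w\equiv w_0$, then $Q(\underline w)\vdash0$ is provable.

*Proof.* Consider a rewriting step $aub\to avb$. One copy of $\Theta$, instantiated at $\underline a$, gives $\underline{au}\multimap\underline{av}$. Applying the sequent $X\multimap Y\vdash(Y\multimap d)\multimap(X\multimap d)$ a total of $4|b|$ times gives $\underline{aub}\multimap\underline{avb}$.

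Compose these implications along a rewriting sequence, and do so three times. The copies of $\Theta$ come from (1), and unused factors are dropped. The last claim follows because $0\otimes B\vdash0$ is provable for every $B$. ∎

### The fixed formula

Define
$$R(X)=L(X)\multimap(L(X)\multimap\nu)\multimap o,$$
$$P_\ell=\forall X.\,\big(R(X\cdot\ell)\multimap R(X)\big),\qquad P=\bigotimes_{\ell\in\Sigma}P_\ell,$$
$$H=\forall X.\,\big((Q(X)\multimap o)\multimap R(X)\big),$$
$$T=\Box P\multimap H\multimap J\multimap J\multimap R(p).$$
When the implications in $T$ are unfolded, every quantifier becomes existential.

Let $w=\ell_1\cdots\ell_n$ with $n\ge1$. Using (1) and dropping what is not needed, we obtain
$$\mathrm{get}_w:\Box P\vdash P_{\ell_1}\otimes\cdots\otimes P_{\ell_n}\otimes\top .$$
The two proofs of $T$ are
$$\begin{aligned}\pi_w^i={}&\lambda b\,h\,j_0\,j_1.\ \text{let } r_1\otimes\cdots\otimes r_n\otimes z=\mathrm{get}_w(b)\text{ in}\\
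&r_1\{p\}\Big(r_2\{\underline{\ell_1}\}\big(\cdots r_n\{\underline{\ell_1\cdots\ell_{n-1}}\}\big(h\{\underline w\}\,(\lambda q.\ \delta^i(q\otimes z,j_0,j_1))\big)\cdots\big)\Big),\end{aligned}$$
where $\delta^i=\delta^i_{Q(\underline w)\otimes\top}$. Lemmas 4(b) and 5 give one half of Theorem 1:
$$w\equiv w_0\ \Longrightarrow\ \pi_w^0=_0\pi_w^1.\tag{2}$$

## 4. A relational model

In this section $G$ is any abelian group.

### 4.1 Realizers

Let $\Lambda$ be the set of closed untyped λ-terms modulo β. These terms need not be linear. We use Church pairs $\langle a,b\rangle$, projections $a.1$ and $a.2$, and a fixed term $*$.

A proof $\pi$ of $\vdash x_1:A_1,\dots,x_k:A_k$ receives one term $\pi_{x_i}$ for each conclusion. Its free variables are among the other $x_j$.

- **Axiom**, with conclusions $x,y$: put $\pi_x=y$ and $\pi_y=x$.
- **Cut** of $\sigma\vdash\Gamma,x$ and $\tau\vdash\Delta,y$: put $\pi_z=\sigma_z[\tau_y/x]$ for $z\in\Gamma$, and $\pi_z=\tau_z[\sigma_x/y]$ for $z\in\Delta$.
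- **⊗** of $\sigma\vdash\Gamma,x$ and $\tau\vdash\Delta,y$, with new conclusion $u$: put $\pi_u=\langle\sigma_x,\tau_y\rangle$. Put $\pi_z=\sigma_z[(u.1)\tau_y/x]$ for $z\in\Gamma$, and $\pi_z=\tau_z[(u.2)\sigma_x/y]$ for $z\in\Delta$.
- **⅋** of $\sigma\vdash\Gamma,x,y$: put $\pi_u=\langle\lambda y.\sigma_x,\lambda x.\sigma_y\rangle$, and $\pi_z=\sigma_z[u.1/x,\,u.2/y]$ for $z\in\Gamma$.
- **Units**: the new conclusion gets $*$, and the other terms are unchanged.
- **Quantifiers**: all terms are unchanged.

These terms are invariant under rule permutations. Indeed, cuts commute with each other by the substitution lemma. The ⊗ clause amounts to two cuts against the fixed triple $(\langle x,y\rangle,(u.1)y,(u.2)x)$. The ⅋ and ⊥ clauses affect only their active variables, so they commute with operations on other conclusions.

The terms are also invariant under principal cut-elimination steps. The ⊗/⅋ step is β-reduction, and the other steps are immediate.

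Write $f@a=(f.2)a$, associating to the left, and $\underline\lambda x.t=\langle *,\lambda x.t\rangle$. For a linear term $t$, let $\lfloor t\rfloor$ be the term attached to its main conclusion. The clauses give
$$\lfloor x\rfloor=x,\qquad \lfloor t\,u\rfloor=\lfloor t\rfloor@\lfloor u\rfloor,\qquad \lfloor\lambda x.t\rfloor@a=\lfloor t\rfloor[a/x].$$
Tensor introduction and elimination become pairing and projections, and quantifier rules are erased. Thus $\lfloor t\rfloor$ evaluates as the ordinary program $t$.

### 4.2 Agents

An *agent* is one of the following:

- a *value* $a\in\Lambda$, of weight 0;
- an *observer*, that is, an arbitrary function $k:\Lambda\to\{0,1\}$, of weight 1;
- an integer $j\ge2$, of weight $j$.

An *outcome* is a weight, together with a bit when that weight is 1. The outcome $(e\mid f)=(f\mid e)$ of two agents has the sum of their weights. For a value $a$ and an observer $k$, its bit is $k(a)$.

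More generally, place an agent $e_i$ at each conclusion of a proof $\pi$. The outcome $\pi(\vec e)$ has the sum of their weights. If this sum is 1 and $e_i$ is the observer, its bit is $e_i(\pi_{x_i}[e_j/x_j]_{j\ne i})$.

Given agents $\vec e$ at all conclusions except $x$, there is an agent $\pi^x(\vec e)$ such that
$$\pi(\vec e,f)=(\pi^x(\vec e)\mid f)\quad\text{for all } f.\tag{3}$$
If $\vec e$ has total weight 0, this agent is the value of $\pi_x$ at $\vec e$. If the total weight is 1, it is the observer sending $a$ to the bit of $\pi(\vec e,a)$. Otherwise it is the total weight. It is unique, since agents are determined by their outcomes.

Define a weight-additive tensor of agents. For values $a,b$ and an observer $k$, put
$$a\otimes b=\langle a,b\rangle,\qquad (k\otimes b)(u)=k((u.1)b),\qquad (a\otimes k)(u)=k((u.2)a).$$
According to the last rule of $\pi$, we then have
$$\begin{array}{ll}
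\text{axiom:}&\pi(e,f)=(e\mid f),\\
\text{cut:}&\pi(\vec e,\vec f)=(\sigma^x(\vec e)\mid\tau^y(\vec f)),\\
\otimes:&\pi(\vec e,\vec f,u)=(\sigma^x(\vec e)\otimes\tau^y(\vec f)\mid u),\\
⅋:&\pi(\vec e,a\otimes b)=\sigma(\vec e,a,b),\\
1:&\pi(u)=(*\mid u),\\
\bot:&\pi(\vec e,*)=\sigma(\vec e).
\end{array}\tag{4}$$
In each equation the weights agree. For total weight 1, each position of the observer gives the corresponding clause of §4.1.

Applying (3) to the tensor of two axioms extends $@$ to all agents, by $(f@a\mid k)=(f\mid a\otimes k)$. This operation adds weights. The realizer $\mathsf{id}=\lfloor\lambda x.x\rfloor$ satisfies $\mathsf{id}@a=a$ for every agent $a$.

### 4.3 Facts

An *element* is a triple $\mathbf e=(e,e',n)$ consisting of two agents and a *degree* $n\in G$. Its weight is the sum of the weights of $e$ and $e'$. The operations $\otimes$ and $@$ act componentwise on elements and add degrees.

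A triple $(\omega,\omega',n)$ of two outcomes and a degree is *good* if either of the following holds:

- the weights of $\omega$ and $\omega'$ sum to at least 3;
- both weights are 1, and either $n\ne0$ or the two bits agree.

Put $(e,e',n)\perp(f,f',m)$ when $((e\mid f),(e'\mid f'),n+m)$ is good. A *fact* is a set $A$ of elements with $A=A^{\perp\perp}$. A set $A_0$ *generates* the fact $A_0^{\perp\perp}$.

An environment assigns facts to variables. It interprets formulas by
$$A\otimes B=\{\mathbf a\otimes\mathbf b:\mathbf a\in A,\ \mathbf b\in B\}^{\perp\perp},\qquad 1=\{(*,*,0)\}^{\perp\perp},\qquad \forall X.A=\bigcap_{X\text{ a fact}}A,$$
and by duality for the other connectives. This interpretation commutes with substitution. We use the same notation for a formula and its interpretation.

For proofs $\pi,\pi'$ of $\vdash A_1,\dots,A_k$, write $\pi\lhd\pi'$ if, in every environment and for all *tests* $(e_i,e_i',n_i)\in A_i^\perp$, the triple
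$$\Big(\pi(\vec e),\ \pi'(\vec e\,'),\ \sum_i n_i\Big)$$
is good. Let $\approx$ be the equivalence relation generated by $\lhd$.

If all tests but one are fixed, (3) shows that the good choices for the remaining one form a fact. Hence **it suffices to take tests from generating sets**. Likewise, $\mathbf f\in A\multimap B$ holds exactly when $\mathbf f@\mathbf a\in B$ for all $\mathbf a$ in a generating set of $A$.

**Proposition 6.** The relation $\approx$ is a congruence containing $=_{D^+}$.

*Proof.* We first show that $\lhd$ is preserved by every rule. The axiom and the rule for $1$ are immediate from (4).

Suppose that $\sigma\lhd\sigma'$ prove $\vdash\Gamma,x:A$. For any tests of $\Gamma$, equation (3) shows that $(\sigma^x(\vec e),\sigma'^x(\vec e\,'),\sum n_i)$ belongs to $A$. The cut and ⊗ cases then follow from (4).

For ⅋ and ⊥, apply (4) to the generating tests $\mathbf a\otimes\mathbf b$ and $(*,*,0)$. For ∀, the tests are generated by $\bigcup_X A^\perp$, and the context does not depend on $X$. For ∃ with witness $B$, every test belongs to $A[B/X]^\perp$.

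It follows that $\lhd$ is reflexive. It is also preserved by substitution, so $\approx$ is a congruence.

Cut elimination and rule permutations do not change realizers, and neither does the expansion of a quantifier axiom. A multiplicative axiom and its expansion have the same outcomes on generating tests, by (4). Hence $\approx$ contains βη.

It remains to check (D) and (D⁺). Fix an environment and tests $\mathbf t\in\forall X.A$ and $\mathbf k\in A(B,C)^\perp$. We also have an element $(f,f',j)\in B\multimap C$. For (D⁺), it is the test at the extra hypothesis. For (D), both $f$ and $f'$ are the realizer of the given proof, and $j=0$.

Put
$$\mathbf g_1=(\mathsf{id},f',0),\qquad \mathbf g_2=(f,\mathsf{id},j),\qquad M=\{\mathbf g_1@\mathbf b:\mathbf b\in B\}^{\perp\perp}.$$
Then $\mathbf g_1\in B\multimap M$. Moreover $\mathbf g_2@(\mathbf g_1@\mathbf b)=(f,f',j)@\mathbf b\in C$, so $\mathbf g_2\in M\multimap C$.

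Apply $\mathrm{map}_A\lhd\mathrm{map}_A$ with $(Y,X,Y')=(B,M,C)$. As tests, use $m$ copies of $\mathbf g_1$, $n$ copies of $\mathbf g_2$, and $\mathbf t,\mathbf k$. We find that
$$\Big(\mathrm{map}_A(\mathsf{id}^m,f^n,t,k),\ \ \mathrm{map}_A(f'^m,\mathsf{id}^n,t',k'),\ \ nj+\deg\mathbf t+\deg\mathbf k\Big)$$
is good. Here $nj=j$, since $j=0$ or $n=1$. By the cut equation in (4), this is exactly the condition for the left side of (D) or (D⁺) to be $\lhd$-related to the right side. ∎

### 4.4 Computing with values

For a fact $A$, define
$$|A|_n=\{(a,a')\in\Lambda^2:(a,a',n)\in A\},\qquad |A|=\bigcup_n|A|_n,\qquad \operatorname{supp}A=\{n:|A|_n\ne\emptyset\}.$$
Write $a\Vdash A$ when $(a,a)\in|A|_0$. Call $A$ *tame* if it contains every element of positive weight. A tame fact is determined by the relations $|A|_n$.

**Lemma 7.**

(a) If $\operatorname{supp}A\ne\emptyset$, then $A$ is tame.

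(b) If $B$ is tame, then so is $A\multimap B$. In that case $(f,f')\in|A\multimap B|_n$ exactly when $(f@a,f'@a')\in|B|_{n+m}$ for all $m$ and all $(a,a')\in|A|_m$.

(c) If $\operatorname{supp}A=\emptyset$, then $A\multimap A\multimap A\multimap B$ contains every element, for every fact $B$.

(d) Suppose that each $E_n$, for $n\in G$, is either $\Lambda^2$ or a subset of the diagonal. Then there is a tame fact $A$ with $|A|_n=E_n$ for all $n$.

*Proof.* (a) An element orthogonal to an element of weight 0 has weight at least 2. So every element of positive weight is orthogonal to all of $A^\perp$.

(b) If $\mathbf f$ or $\mathbf a$ has positive weight, then $\mathbf f@\mathbf a\in B$ automatically.

(c) All elements of $A$ have positive weight. Applying anything to three of them gives an element of weight at least 3, which belongs to every fact.

(d) Let $A$ consist of the prescribed values and all elements of positive weight. Suppose $(a,a')\notin E_n$, so that $E_n$ is contained in the diagonal. Let $k$ be the indicator function of $\{a\}$. Take $k'=k$ if $a\ne a'$, and $k'=0$ otherwise. Then $(k,k',-n)$ belongs to $A^\perp$ and is not orthogonal to $(a,a',n)$. Hence $A$ is a fact. ∎

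**Lemma 8.** The term $\mathsf{dup}=\underline\lambda x\,y\,z.\,\langle\langle x,x,x,x\rangle,*\rangle$ satisfies $\mathsf{dup}\Vdash\mathrm{Dup}$, provided that $|s|_n=\Lambda^2$ for all $n$.

*Proof.* If $\operatorname{supp}X=\emptyset$, use Lemma 7(c). Otherwise $X^{\otimes4}\otimes s$ has nonempty support, so it is tame and Lemma 7(b) applies. Related arguments give related tuples. Since $G$ is a group, the degree of the last component can be chosen to give the required total degree. ∎

Consequently, $a\Vdash A$ implies $\Box a\Vdash\Box A$, where $\Box a$ is the tuple of four copies of $\langle\mathsf{dup},a\rangle$. On input $\Box a$, the program (1) returns $\Box a$, then $n$ copies of $a$, and then a dropped component.

## 5. Interpreting the reduction

### 5.1 Words as shapes

Let $G$ be the free abelian group on generators $\alpha_\xi,\beta_\xi$ for $\xi\in I\times\{0,1,2,3\}$. Put $S_\xi=\{\alpha_\xi,\beta_\xi\}$, and
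$$D_j=\bigcup_{g\in I}(S_{g,j-1}+S_{g,j})\quad(j=1,2,3),\qquad D_\ell=\bigcup_{g\in I}(S_{g,3}+S_{g[\ell],0})\quad(\ell\in\Sigma).$$
We view each of these sets as the edge set of a graph on the generators. The graph $D_1$ is a disjoint union of 4-cycles.

For $U,D\subseteq G$, put $U\multimap D=\{t:t+U\subseteq D\}$. Define $L(U)$ and $U\cdot w$ as in §3, using the sets $D_j,D_\ell$. Say that $U$ has *shape* $g$ if it is a translate of $S_{g,0}$.

If both members of $t+S_\xi$ have nonnegative coordinates, then so does $t$. This has two consequences.

- **(S1)** If $t+S_\xi$ consists of generators, then $t=0$. In particular, shapes are unique.
- **(S2)** For each of our graphs $D$, the set $S_\xi\multimap D$ consists of the common neighbours of $\alpha_\xi$ and $\beta_\xi$.

**Lemma 9.** If $U=t+S_{g,0}$, then $L(U)=S_{g,3}-t$ and $U\cdot w=t+S_{g[w],0}$. If $U$ has no shape, then $L(U)\in\{\emptyset,G\}$, and $U\cdot w$ is the same set for all nonempty $w$.

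*Proof.* The first assertion follows from (S2) and the identity $(U+t)\multimap D=(U\multimap D)-t$.

For the second, put $V=U\multimap D_1$. We claim that if $U$ and $V$ both have at least two members, then $U$ is a translate of some $S_{g,0}$ or $S_{g,1}$.

Take distinct $u_1,u_2\in U$ and distinct $v_1,v_2\in V$. The edges $e_{ij}=u_i+v_j$ satisfy $e_{11}+e_{22}=e_{12}+e_{21}$. The edge $e_{21}$ differs from both $e_{11}$ and $e_{22}$, and its endpoints lie among theirs. So it shares exactly one endpoint with $e_{11}$. Hence $u_1-u_2=\pm(\alpha_\xi-\beta_\xi)$ for some $\xi\in I\times\{0,1\}$. A sum of two vectors of this form never has this form. Thus $U$ has exactly two members, which proves the claim.

Now suppose that $U$ has no shape. Note that $\emptyset\multimap D=G$ and $G\multimap D=\emptyset$ for each of our graphs. There are three cases.

- If $V=\emptyset$, then $V\multimap D_2=G$, and $L(U)=\emptyset$.
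- If $V$ is a singleton, then $V\multimap D_2$ is a translate of $D_2$. It therefore contains a translate of some $S_{g,1}$. By (S2), $L(U)=\emptyset$.
- Otherwise, by the claim, $U$ is empty, a singleton, or a translate of some $S_{g,1}$. Accordingly, $V$ is $G$, a translate of $D_1$, or a translate of $S_{g,0}$. In each case $V$ contains a translate of some $S_{g,0}$. By (S2), $V\multimap D_2=\emptyset$, so $L(U)=G$.

Thus $U\cdot\ell$ is $\emptyset$ or $G$, independently of $\ell$. Finally, $\emptyset\cdot\ell=\emptyset$ and $G\cdot\ell=G$. ∎

### 5.2 The environment

For $U\subseteq G$, let $\flat U$ be the tame fact with $|\flat U|_n=\Lambda^2$ for $n\in U$, and $|\flat U|_n=\emptyset$ otherwise. For every fact $X$, Lemma 7(b) gives
$$X\multimap\flat D=\flat(\operatorname{supp}X\multimap D).\tag{5}$$

Fix a standard coding $v\mapsto\bar v$ of words as λ-terms. Equality with a fixed word is then λ-definable, and there are terms $\mathsf{app}_\ell$ with $\mathsf{app}_\ell\,\bar v=\overline{v\ell}$.

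Interpret the atoms by the following tame facts, which exist by Lemma 7(d).

- Put $p=\flat S_{[\epsilon],0}$, $s=\flat G$, $d_j=\flat D_j$ and $d_\ell=\flat D_\ell$.
- Let $|o|_n$ be the diagonal of $\Lambda$ for every $n$.
- Let $|\nu|_n=\{(\bar v,\bar v):[v]=g\}$ when $n\in S_{g,3}$, and let it be empty in all other degrees.

Say that a fact has shape $g$ if its support does.

**Lemma 10.** There is a term $\mathsf q$ such that $\mathsf q\Vdash Q(X)$ whenever $X$ has a shape different from $[w_0]$.

*Proof.* By (5) and Lemma 9, the facts $X\cdot u$ and $X\cdot v$ coincide for every fact $X$ and every $(u,v)\in\mathcal R$. So a tuple $\theta$ of identities satisfies $\theta\Vdash\Theta$, and $\Box\theta\Vdash\Box\Theta$.

Also $\underline{w_0}=\flat S_{[w_0],0}$. If $X$ has another shape, then (5) and (S1) show that $X\multimap\underline{w_0}$ has empty support. By Lemma 7(c), $*\Vdash\neg(X\multimap\underline{w_0})$. Take $\mathsf q=\langle\Box\theta,*\rangle$. ∎

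The two arguments of $R(X)$ certify the shape of $X$ and supply a word representing it. Put $\mathsf k_v=\underline\lambda z.\bar v$.

**Lemma 11.**

(a) Suppose $(y,y')\in|L(X)|$ and $(k,k')\in|L(X)\multimap\nu|$. Then there is a word $v$ such that $X$ has shape $[v]$ and $k@y=k'@y'=\bar v$.

(b) If $X$ has shape $[v]$, then $(*,*)\in|L(X)|$ and $(\mathsf k_v,\mathsf k_v)\in|L(X)\multimap\nu|$.

*Proof.* (a) The support of $L(X)$ is nonempty. A translate of it lies in $\operatorname{supp}\nu$, so it is not $G$. By Lemma 9, $\operatorname{supp}X=t+S_{g,0}$ and $\operatorname{supp}L(X)=S_{g,3}-t$ for some $t,g$. By (S1), the degree of $(k,k')$ must be $t$. Hence $(k@y,k'@y')$ belongs to $|\nu|_n$ for some $n\in S_{g,3}$, as required.

(b) If $\operatorname{supp}X=t+S_{[v],0}$, then $L(X)=\flat(S_{[v],3}-t)$. By Lemma 7(b), $(\mathsf k_v,\mathsf k_v)\in|L(X)\multimap\nu|_t$. ∎

## 6. Proofs of Theorems 1 and 2

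Since $|o|_n$ is the diagonal in every degree, Lemma 7(b) gives the following criterion, for every $n\in G$.

> **(O)** The pair $(f,f')$ belongs to $|A_1\multimap\cdots\multimap A_k\multimap o|_n$ exactly when $f@a_1@\cdots@a_k=f'@a_1'@\cdots@a_k'$ for all $(a_i,a_i')\in|A_i|$.

Choose distinct terms $\mathsf b_0,\mathsf b_1\in\Lambda$ and put $\mathsf j_i=\underline\lambda z.\mathsf b_i$. Then $\mathsf j_i\Vdash J$.

**Proof of Theorem 1.** By (2), it remains to show that $w\not\equiv w_0$ implies $\pi_w^0\not\approx\pi_w^1$. Fix such a word $w$, and define
$$\mathsf r_\ell=\underline\lambda r\,y\,k.\ \ r@*@\big(\underline\lambda z.\ \mathsf{app}_\ell(k@y)\big),$$
$$\mathsf h=\underline\lambda u\,y\,k.\ \ \text{if }k@y=\bar w\text{ then }u@\mathsf q\text{ else }*.$$

We check $\mathsf r_\ell\Vdash P_\ell$ using (O). Fix a fact $X$ and related arguments $(r,r')$, $(y,y')$ and $(k,k')$. By Lemma 11(a), $X$ has some shape $[v]$ with $k@y=k'@y'=\bar v$. The two results are therefore $r@*@\mathsf k_{v\ell}$ and $r'@*@\mathsf k_{v\ell}$. The fact $X\cdot\ell$ has shape $[v\ell]$, and $(r,r')\in|R(X\cdot\ell)|$. So the results are equal by Lemma 11(b).

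We check $\mathsf h\Vdash H$ in the same way. Again $X$ has some shape $[v]$ with $k@y=k'@y'=\bar v$. If $v\ne w$, both results are $*$. If $v=w$, then $X$ has shape $[w]\ne[w_0]$, so $\mathsf q\Vdash Q(X)$ by Lemma 10. Since $(u,u')\in|Q(X)\multimap o|$, we get $u@\mathsf q=u'@\mathsf q$.

Let $\mathsf r$ be the tuple of the $\mathsf r_\ell$, so that $\Box\mathsf r\Vdash\Box P$. For any proof $\pi$ of $T$, define
$$\mathrm{obs}(\pi)=\lfloor\pi\rfloor\,@\,\Box\mathsf r\,@\,\mathsf h\,@\,\mathsf j_0\,@\,\mathsf j_1\,@\,*\,@\,\mathsf k_\epsilon .$$
If $\pi\lhd\pi'$, then $(\lfloor\pi\rfloor,\lfloor\pi'\rfloor)\in|T|_0$. Each displayed argument is related to itself, the last two by Lemma 11(b). So (O) gives $\mathrm{obs}(\pi)=\mathrm{obs}(\pi')$. Hence $\mathrm{obs}$ is invariant under $\approx$.

Now evaluate $\mathrm{obs}(\pi_w^i)$. The program $\mathrm{get}_w$ returns $\mathsf r_{\ell_1},\dots,\mathsf r_{\ell_n}$. These successively replace the final argument $\mathsf k_\epsilon$ by $\mathsf k_{\ell_1},\mathsf k_{\ell_1\ell_2},\dots,\mathsf k_w$. The test in $\mathsf h$ then succeeds, and the continuation calls $\mathsf j_i$. Thus $\mathrm{obs}(\pi_w^i)=\mathsf b_i$, and $\pi_w^0\not\approx\pi_w^1$.

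Finally, $=_D$ and $=_{D^+}$ lie between $=_0$ and $\approx$ by Proposition 6. They are recursively enumerable, so they are Σ⁰₁-complete on the proofs of $T$. ∎

**Proof of Theorem 2.** Put $K=Q(\underline{w_1})$ and $\kappa^i=\delta_K^i$. By Lemma 10, $\mathsf q\Vdash K$. On the arguments $\mathsf q,\mathsf j_0,\mathsf j_1$, the program $\kappa^i$ returns $\mathsf b_i$. As above, this gives $\kappa^0\not\approx\kappa^1$.

Let $\sim$ be a congruence containing $=_0$, and suppose $\kappa^0\not\sim\kappa^1$. Put
$$K_w=K\otimes(\underline{w_1}\multimap\underline w)^{\otimes3}\otimes\top,\qquad E=\{w:\delta_{K_w}^0\sim\delta_{K_w}^1\}.$$

Suppose $w\equiv w_0$. Lemma 5 supplies three copies of $\underline w\multimap\underline{w_0}$. Composing them with the implications in $K_w$ gives three copies of $\underline{w_1}\multimap\underline{w_0}$. Hence $K_w\vdash0$, and $w\in E$ by Lemma 4(b).

Suppose $w\equiv w_1$. Lemma 5 gives a proof of $K\vdash K_w$. If $w$ belonged to $E$, composing with this proof would give $\kappa^0\sim\kappa^1$, by Lemma 4(a). So $w\notin E$.

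Thus $E$ separates $[w_0]$ from $[w_1]$. It is undecidable, and so is $\sim$. ∎

**Remark.** All proofs in the reduction are linear λ-terms, and Lemma 4 needs only that $0$ is initial and $\top$ is terminal. Intuitionistic equations remain valid classically. Therefore Theorems 1 and 2 also hold for intuitionistic MLL2 with ∀ and ∃, whose models are symmetric monoidal closed.

## 7. A finite, computable, dinatural semantics

We now prove Theorem 3. Write $\frown$ and $\smile$ for strict coherence and strict incoherence in a coherence space [15].

A *linking* of a set of literal occurrences is a partition into dual pairs. A *valuation* $\rho$ assigns a finite coherence space to each variable. A *labelling* assigns a point of $\rho(X)$ to each occurrence of $X$ or $X^\perp$. It *respects* a linking if linked occurrences have equal labels.

### Formulas

For each formula $A$ we define a set $W(A)$ of linkings of its bound occurrences. We also define a coherence space $A_\rho$, whose points are the pairs $(w,y)$ with $w\in W(A)$ and $y$ a labelling of the free occurrences.

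For literals and units, $W$ is a singleton. For ⊗ and ⅋, it is a product. Coherence in these cases is the usual one.

Consider $\forall X.A$. Let $s=(w,\lambda,y)$, where $w\in W(A)$, $\lambda$ links the free occurrences of $X$ and $X^\perp$ in $A$, and $y$ labels the other free occurrences. For a finite coherence space $E$, put
$$c_s(E)=\{(w,x\cup y): x\text{ is a labelling in }E\text{ that respects }\lambda\}.$$
This is a set of points of $A_{\rho[X:=E]}$.

- The set $W(\forall X.A)$ consists of the pairs $(w,\lambda)$ for which $c_s(E)$ is a clique for all $\rho,y,E$.
- Distinct points $s,s'$ are coherent when $a\frown a'$ for every $E$, every $a\in c_s(E)$ and every $a'\in c_{s'}(E)$.

Define ∃ by duality, with $W(A^\perp)=W(A)$.

By induction on $A$, the relation ($=$, $\frown$ or $\smile$) between $(w,y)$ and $(w',y')$ is computable from $w$, $w'$ and the relations between corresponding labels. In the quantifier case, two labellings of $k$ occurrences use at most $2k$ points, so only finitely many spaces $E$ need examination.

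In particular, $W(A)$ is computable, and the clique condition above is independent of $\rho$ and $y$. A second induction then identifies $A[B/X]_\rho$ with $A_{\rho[X:=B_\rho]}$, by regrouping components.

### Nets

Let $w\in W(A)$, and let $\mu$ link all free occurrences of $A$. The *basic family* of $(w,\mu)$ assigns to each $\rho$ the set $\{(w,y):y\text{ respects }\mu\}$.

A *net* on $A$ is a set $N$ of such pairs whose basic families are pairwise disjoint, with union a clique $N_\rho$, for every $\rho$. There are finitely many nets on $A$. The family $(N_\rho)$ determines $N$: singleton webs show that each $w$ occurs at most once, and two-point webs then determine its $\mu$.

Nets compose. Identify cliques with their 0/1 matrices. Composition of cliques is matrix multiplication, because an intermediate point is unique when it exists. The product of two basic families is zero if their bound linkings on the middle formula differ. Otherwise it is the basic family obtained by following links, multiplied by the size of a web for each closed loop.

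Since the composite of two cliques has entries at most 1, two-point webs show that no loop occurs. For the same reason, the resulting basic families are disjoint. So the composite is a net, and it is computable.

Identities and the ∗-autonomous structure maps are nets, and nets are closed under tensor and currying. They are also closed under substitution, since a link on $X$ becomes the identity net of the substituted formula. Thus nets form a ∗-autonomous category with substitution. Its equations are inherited pointwise from coherence spaces.

### Quantifiers

Instantiation $\iota:\forall X.A\multimap A$ is the net with cliques
$$\{(s,a):a\in c_s(\rho(X))\}.$$
These are cliques by the two defining conditions for $\forall X.A$.

Let $N$ be a net on $B\multimap A$, where $X$ is not free in $B$. Obtain $N'$ by regarding its $X$-links as bound links. We show that $N'$ is a net on $B\multimap\forall X.A$.

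For every resulting point $(b,s)$, we have $\{b\}\times c_s(E)\subseteq N_{\rho[X:=E]}$. Hence $c_s(E)$ is a clique, and $s$ is a point of $(\forall X.A)_\rho$. Disjointness of the basic families is inherited from $N$.

Now take distinct points $(b,s)$ and $(b',s')$, with $b$ coherent with or equal to $b'$. For $a\in c_s(E)$ and $a'\in c_{s'}(E)$, the points $(b,a)$ and $(b',a')$ are distinct, by disjointness in $N$. They belong to one clique, so $a\frown a'$. Taking $E$ nonempty shows that $s\ne s'$. Therefore $s\frown s'$, and $N'$ is a net.

Composition with $\iota$ turns the bound $X$-links back into free links. So $N'$ is the unique net with $\iota\circ N'=N$. Moreover, $\iota$ commutes with substitution for the other variables. Thus ∀ is right adjoint to weakening, compatibly with substitution. This is the standard structure of a model of MLL2 [18]. It gives a computable, compositional, βη-invariant interpretation $\pi\mapsto N(\pi)$.

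### Dinaturality

By induction on $A$, the net of $\mathrm{map}_A$ preserves the bound linking and the labels of all variables other than $X$. It passes each $X$-label through the corresponding function hypothesis. In the quantifier cases, instantiation frees the bound links and generalization binds the same links again.

Both sides of (D) therefore relate $(w,\lambda,y)$ to exactly those points $(w,x\cup y)$ for which the pair of labels on each link of $\lambda$ belongs to the clique of $f$. For (D⁺) there is a single link, and both sides identify its pair of labels with the point of the hypothesis $f$. This proves part 1 of Theorem 3.

On quantifier-free formulas, the construction is the usual composition of axiom linkings. This proves part 2. ∎

If some quantifier binds unequal numbers of positive and negative occurrences, the formula carries only the empty net. So this semantics identifies $\kappa^0$ and $\kappa^1$, as Theorem 2 requires. We do not know whether $\simeq_\varepsilon$ is decidable on formulas without such quantifiers.
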